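\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Property $R_\infty$ for Artin groups via alternating quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Soroko and Vaskou that the Artin groups of type $D_n$ and their central quotients have property $R_\infty$. It needs no description of their automorphisms and no action on a hyperbolic space. By counting conjugacy classes in finite quotients, we show that a finitely generated group has property $R_\infty$ whenever a finite index subgroup maps onto a non-abelian free group. This criterion also recovers the theorems of Soroko and Vaskou on large-type Artin groups, and in fact applies to every non-abelian Artin group.

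\smallskip\noindent
{\bf 2020 Mathematics Subject Classification~}
Primary 20F36; Secondary 20E36, 20E45, 20F55.

\smallskip\noindent
{\bf Keywords\ \ }
Artin groups, property $R_\infty$, twisted conjugacy, finite quotients, alternating groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An automorphism $\varphi$ of a group $G$ determines an action of $G$ on itself,
\[
x*g=x\,g\,\varphi(x)^{-1}.
\]
Its orbits are the \emph{$\varphi$-twisted conjugacy classes}, and their number $R(\varphi)$ is the \emph{Reidemeister number} of $\varphi$. A group has \emph{property $R_\infty$} when none of its automorphisms has finite Reidemeister number.

These notions come from fixed point theory, see~\cite{FelHil}. Among the groups with property $R_\infty$ are the non-elementary hyperbolic groups and the finitely generated groups with infinitely many ends, see~\cite{LevLus,FIMSW}.

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and Coxeter matrix $(m_{st})$, so that $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. The associated \emph{Artin group} is
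\[
A[\Gamma]=\bigl\langle\, S\bigm| \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ whenever } 2\le m_{st}<\infty\,\bigr\rangle .
\]
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[\Gamma]$, and the kernel of $A[\Gamma]\to W[\Gamma]$ is the \emph{pure Artin group} $P[\Gamma]$. The \emph{rank} is $|S|$. One calls $A[\Gamma]$ \emph{spherical} if $W[\Gamma]$ is finite, \emph{large-type} if no $m_{st}$ equals $2$, and \emph{free-of-infinity} if no $m_{st}$ equals $\infty$. In type $D_n$, $n\ge4$, the generators are $t_1,\dots,t_n$. The pairs $\{t_i,t_{i+1}\}$ with $i\le n-2$ and the pair $\{t_{n-2},t_n\}$ have coefficient $3$, and all other pairs commute.

Property $R_\infty$ is known for non-abelian braid groups~\cite{FelGon}, for several other spherical and affine types including $D_4$~\cite{CalSor}, and for non-abelian right-angled Artin groups~\cite{Wit}. Soroko and Vaskou~\cite[Theorem~1]{SorVas} proved the following theorem for $n\ge6$. The group $A[D_5]$ has since been treated as well; see~\cite{ParSor} for its automorphisms, and the list of known cases in~\cite{Sor}. Our main purpose is to give a simpler proof.

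\begin{thm}\label{thm:1}
For every $n\ge4$, both $A[D_n]$ and $A[D_n]/Z(A[D_n])$ have property $R_\infty$.
\end{thm}

The proof in~\cite{SorVas} starts from the classification of the automorphisms of these groups by Castel and Paris~\cite{CasPar}. It then embeds the automorphism group in a mapping class group, and uses the hyperbolicity of the curve complex, pseudo-Anosov elements and Delzant's Lemma. We replace all of this with one observation: if a finitely generated group maps onto the alternating group $\Alt_k$, $k\ge7$, then each of its automorphisms has more than $k/4$ twisted conjugacy classes. It follows that a finitely generated group has property $R_\infty$ as soon as a finite index subgroup maps onto the free group $F_2$ (Corollary~\ref{cor:crit}). For $A[D_n]$ such a map comes from forgetting strands in a pure braid. The only outside facts needed are textbook properties of alternating groups, free groups and braid groups.

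Theorems~2 and~3 of~\cite{SorVas} establish property $R_\infty$ for three families of large-type Artin groups with hyperbolic Coxeter group. Soroko~\cite{Sor}, extending work of Juh\'asz~\cite{Juh}, recently gave a short proof that $R(\varphi)=\infty$ when $\varphi$ is an automorphism of a non-spherical Artin group preserving $S\cup S^{-1}$. He deduced property $R_\infty$ for all large-type free-of-infinity Artin groups of rank at least~$2$. To reach arbitrary automorphisms, both papers rely on classification theorems such as~\cite{Vas}. Our criterion does not, and so it gives the following.

\begin{thm}\label{thm:2}
If $A[\Gamma]$ is non-abelian, then $A[\Gamma]$ and $A[\Gamma]/Z(A[\Gamma])$ have property $R_\infty$. In particular, every large-type Artin group of rank at least $2$ has property $R_\infty$.
\end{thm}

This contains Theorems~2 and~3 of~\cite{SorVas}, where rank $1$ is tacitly excluded. The hypothesis is necessary, because $-\mathrm{id}$ has Reidemeister number $2^d$ on $\Z^d$.

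The ingredients have well-known sources. Reidemeister numbers were studied through finite quotients by Jabara~\cite{Jab} and Troitsky~\cite{Tro}, whose work is the closest to ours in method. Lemma~\ref{lem:count} is due to Fel'shtyn and Hill~\cite{FelHil}, and the product decomposition in the proof of Proposition~\ref{prop:alt} goes back to P.~Hall~\cite{Hall}. Proposition~\ref{prop:inf} adapts to Artin groups the technique of obtaining free quotients from disjoint walls in a finite cover, used for hyperbolic manifolds and Coxeter groups in~\cite{Lub,CLR,Gon,MarVin}. We are not aware of an earlier statement of Corollary~\ref{cor:crit} or Theorem~\ref{thm:2}.

Section~\ref{sec2} contains the criterion, and Section~\ref{sec3} completes the proof of Theorem~\ref{thm:1}. Theorem~\ref{thm:2} is proved in Section~\ref{sec4}, which is not needed for type $D_n$. Section~\ref{sec5} relates the criterion to a conjecture of Fel'shtyn and Troitsky.

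\section{Preliminaries on Reidemeister numbers}\label{sec2}

We bound Reidemeister numbers from below in three steps. The first two are standard, and we include their proofs.

\medskip
\emph{Step 1: Pass to quotients and to finite index subgroups.}

\begin{lem}\label{lem:pass}
Let $\varphi\in\Aut(G)$, and let $H$ be a normal subgroup of $G$ with $\varphi(H)=H$.
\begin{enumerate}
\item The induced automorphism $\bar\varphi$ of $G/H$ satisfies $R(\bar\varphi)\le R(\varphi)$.
\item If $H$ has finite index $d$, then $R(\varphi|_H)\le d\,R(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $G\to G/H$ maps each twisted class onto a twisted class.

(2) Write $G=Hx_1\cup\dots\cup Hx_d$. Each orbit $G*g$ is the union of the $H$-orbits of $x_1*g,\dots,x_d*g$. So $H$ has at most $d\,R(\varphi)$ orbits on $G$, and those lying in $H$ are the twisted classes of $\varphi|_H$.
\end{proof}

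\emph{Step 2: Count twisted classes in a finite group.}

\begin{lem}[Fel'shtyn--Hill~\cite{FelHil}]\label{lem:count}
If $\psi$ is an automorphism of a finite group $Q$, then $R(\psi)$ is the number of ordinary conjugacy classes $C$ of $Q$ with $\psi(C)=C$.
\end{lem}

\begin{proof}
The number of orbits of a finite group is the average number of fixed points of its elements. Let $x$ lie in the conjugacy class $C$. The equation $x*g=g$ says that $\psi(x)=g^{-1}xg$. It has $|Q|/|C|$ solutions $g$ if $\psi(C)=C$, and none otherwise. Thus each invariant class contributes $1$ to the average, and the other classes contribute $0$.
\end{proof}

\emph{Step 3: Find many conjugacy classes that no automorphism can move.}

\medskip
For $k\ge7$ the group $\Alt_k$ is non-abelian, simple and $2$-generated, and each of its automorphisms is conjugation by an element of $\Sym_k$, see~\cite{DixMor}. For $0\le j\le k/4$, let $C_j\subset\Alt_k$ be the set of products of $2j$ disjoint transpositions. This is a conjugacy class of $\Sym_k$, so it is preserved by $\Aut(\Alt_k)$. It is also a single conjugacy class of $\Alt_k$, since each of its elements commutes with a transposition.

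\begin{prop}\label{prop:alt}
If a finitely generated group $G$ maps onto $\Alt_k$, where $k\ge7$, then $R(\varphi)>k/4$ for every $\varphi\in\Aut(G)$.
\end{prop}

\begin{proof}
Since $G$ is finitely generated, there are only finitely many epimorphisms $G\to\Alt_k$. Let $N_1,\dots,N_r$ be their distinct kernels, choose an epimorphism $f_i$ with kernel $N_i$ for each $i$, and put
\[
f=(f_1,\dots,f_r)\colon G\longrightarrow Q=(\Alt_k)^r.
\]
We first check that $f$ is onto. For $l\ne i$, the subgroups $N_l$ and $N_i$ are distinct and have the same finite index. Hence $f_i(N_l)$ is a nontrivial normal subgroup of $\Alt_k$, that is, all of it. If $f_i$ maps two normal subgroups $K,L$ onto $\Alt_k$, it does the same to $K\cap L\supseteq[K,L]$, because $\Alt_k$ is perfect. So $f_i$ maps $\bigcap_{l\ne i}N_l$ onto $\Alt_k$, and $f(G)$ contains the $i$-th factor of $Q$.

The automorphism $\varphi$ permutes the $N_i$, so it induces an automorphism $\bar\varphi$ of $Q\simeq G/\bigcap_iN_i$. The epimorphism $f_i\circ\varphi$ has kernel $N_{\sigma(i)}$ for some index $\sigma(i)$, whence $f_i\circ\varphi=\alpha_i\circ f_{\sigma(i)}$ with $\alpha_i\in\Aut(\Alt_k)$. In other words,
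\[
\bar\varphi(y_1,\dots,y_r)=\bigl(\alpha_1(y_{\sigma(1)}),\dots,\alpha_r(y_{\sigma(r)})\bigr).
\]
Therefore $\bar\varphi$ preserves each of the conjugacy classes $C_j\times\dots\times C_j$ of $Q$, for $0\le j\le k/4$. Lemmas~\ref{lem:pass}(1) and~\ref{lem:count} give $R(\varphi)\ge R(\bar\varphi)>k/4$.
\end{proof}

We say that $G$ \emph{virtually maps onto $F_2$} if some finite index subgroup of $G$ has $F_2$ as a quotient. (Such groups are often called large; we avoid the word because of its other meaning for Artin groups.)

\begin{corl}\label{cor:crit}
If a finitely generated group $G$ virtually maps onto $F_2$, then $G$ and $G/Z(G)$ have property $R_\infty$.
\end{corl}

\begin{proof}
Let $\theta\colon H_0\to F_2$ be onto, with $H_0$ of finite index in $G$. Only finitely many subgroups of $G$ have index $[G:H_0]$. Their intersection $H$ is characteristic and of finite index, hence finitely generated. The group $\theta(H)$ has finite index in $F_2$, so it is free of rank at least $2$, and $H$ maps onto $\Alt_k$ for every $k\ge7$. For any $\varphi\in\Aut(G)$, Proposition~\ref{prop:alt} gives $R(\varphi|_H)=\infty$, and Lemma~\ref{lem:pass}(2) gives $R(\varphi)=\infty$.

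As $F_2$ has trivial center, $\theta$ kills $H_0\cap Z(G)$, and so factors through the image of $H_0$ in $G/Z(G)$. Thus $G/Z(G)$ also virtually maps onto $F_2$, and the previous paragraph applies to it.
\end{proof}

\section{A virtual free quotient of \texorpdfstring{$A[D_n]$}{A[Dn]}}\label{sec3}

Let $\mathcal B_n$ be the braid group on $n$ strands, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. The pure braid group $\mathcal P_n$ has index $n!$ in it, and is the fundamental group of the space of ordered $n$-tuples of distinct points of $\C$, see~\cite[Chapter~9]{FarMar}. For $n=3$, the coordinates $z_1$, $z_2-z_1$ and $(z_3-z_1)/(z_2-z_1)$ identify this space with $\C\times(\C\setminus\{0\})\times(\C\setminus\{0,1\})$. Hence $\mathcal P_3\simeq\Z\times F_2$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The assignment
\[
t_i\mapsto\sigma_i\quad(1\le i\le n-1),\qquad t_n\mapsto\sigma_{n-1}
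\]
respects the defining relations, and gives the usual epimorphism $\pi\colon A[D_n]\to\mathcal B_n$. The subgroup $\pi^{-1}(\mathcal P_n)$ has finite index in $A[D_n]$, and there are epimorphisms
\[
\pi^{-1}(\mathcal P_n)\longrightarrow\mathcal P_n\longrightarrow\mathcal P_3\simeq\Z\times F_2\longrightarrow F_2,
\]
the second of which forgets all strands but the first three. Now apply Corollary~\ref{cor:crit}.
\end{proof}

\section{Results for large-type and other Artin groups}\label{sec4}

We show that every non-abelian Artin group $A=A[\Gamma]$ virtually maps onto $F_2$. Subgroups of free groups are free, so it suffices to find a homomorphism from a finite index subgroup of $A$ to $F_2$ with non-cyclic image.

We use the standard representation of $W=W[\Gamma]$, see~\cite[Sections~5.3, 5.4 and~6.4]{Hum}. Let $V$ be the real vector space with basis $(e_s)_{s\in S}$ and symmetric bilinear form $B(e_s,e_t)=-\cos(\pi/m_{st})$, where $\pi/\infty=0$. The formula $s(v)=v-2B(v,e_s)e_s$ defines a faithful action of $W$ on $V$ preserving $B$. If $W$ is finite, then $B$ is positive definite. A \emph{root} is a vector $\alpha=w(e_s)$ with $w\in W$ and $s\in S$. It satisfies $B(\alpha,\alpha)=1$, and the \emph{reflection} $r_\alpha=wsw^{-1}$ acts by $v\mapsto v-2B(v,\alpha)\alpha$.

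We begin with infinite $W$, and with a well-known fact about its reflections.

\begin{lem}\label{lem:refl}
If $W$ is infinite, then for every integer $N\ge1$ there are reflections $r,r'\in W$ such that $(rr')^j\ne1$ for $1\le j\le N$.
\end{lem}

\begin{proof}
Suppose that every product of two reflections has order at most $N$. The trace of such a product is a sum of $|S|$ roots of unity of order at most $N$, so only finitely many traces occur. Since
\[
\tr(r_\alpha r_\beta)=|S|-4+4B(\alpha,\beta)^2,
\]
the form $B$ takes finitely many values on pairs of roots. There are infinitely many roots, because $W$ permutes them faithfully. Hence two distinct roots $\alpha,\beta$ satisfy $B(\alpha,e_s)=B(\beta,e_s)$ for all $s\in S$. The nonzero vector $\delta=\alpha-\beta$ is then orthogonal to $V$. So $W$ fixes $\delta$, and $B(\alpha,\beta)=1$. We get $r_\alpha r_\beta(\alpha)=3\alpha-2\beta=\alpha+2\delta$, and therefore $(r_\alpha r_\beta)^j(\alpha)=\alpha+2j\delta$ for all $j\ge1$. This contradicts our assumption.
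\end{proof}

\begin{prop}\label{prop:inf}
If $W$ is infinite, then $A$ virtually maps onto $F_2$.
\end{prop}

\begin{proof}
Let $N\ge1$ be the largest finite entry of the Coxeter matrix, and take $r,r'$ as in Lemma~\ref{lem:refl}. Finitely generated linear groups are residually finite~\cite{Mal}, so $W$ has a finite quotient $Q$ in which $rr'$ has order greater than $N$. We keep the letters $r,r',s,t$ for the images in $Q$; note that $r\ne r'$ there.

Let $K$ be the kernel of $A\to Q$, and let $X$ be the cover of the presentation complex of $A$ with $\pi_1(X,1)=K$. Its vertex set is $Q$, and for each $q\in Q$ and $s\in S$ it has an oriented edge from $q$ to $qs$. Give this edge the \emph{color} $qsq^{-1}\in Q$. Writing $F_2=\langle x,y\rangle$, label the edges of color $r$ by $x$, the edges of color $r'$ by $y$, and all other edges by $1$.

A $2$-cell of $X$ is bounded by two positively oriented paths which start at a vertex $q$ and spell the words $sts\cdots$ and $tst\cdots$ of length $m=m_{st}\le N$. The successive colors along them are
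\[
q(st)^is\,q^{-1}\qquad\text{and}\qquad q(ts)^it\,q^{-1}=q(st)^{m-1-i}s\,q^{-1},\qquad i=0,\dots,m-1.
\]
So the two paths carry the same list of colors, in opposite orders. The product of any two colors in the list is conjugate to a power of $st$, and has order at most $N$. Hence $r$ and $r'$ do not both occur. It follows that the labels along the two paths multiply to the same power of $x$, or to the same power of $y$. Reading labels along loops therefore defines a homomorphism $\theta\colon K\to F_2$.

Write $r=qsq^{-1}$ with $q\in Q$ and $s\in S$, and choose an edge path $p$ from $1$ to $q$. The path spelling $s^2$ from $q$ is a loop, and both of its edges have color $r$. Following $p$, then this loop, then $p$ backwards, we obtain an element of $K$ which $\theta$ sends to a conjugate of $x^2$. In the same way $\theta(K)$ contains a conjugate of $y^2$. Thus the image of $\theta(K)$ in the abelianization $\Z^2$ has rank $2$, and $\theta(K)$ is not cyclic.
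\end{proof}

For finite $W$ we imitate the passage from $\mathcal P_n$ to $F_2$ in Section~\ref{sec3}.

\begin{prop}\label{prop:fin}
If $W$ is finite and $A$ is non-abelian, then $P[\Gamma]$ maps onto $F_2$.
\end{prop}

\begin{proof}
Extend $B$ bilinearly to $V\otimes\C$. Let $M$ be the complement in $V\otimes\C$ of the finitely many hyperplanes $\alpha^\perp$, where $\alpha$ is a root. This space is path-connected, and $\pi_1(M)\simeq P[\Gamma]$ by Brieskorn's theorem~\cite{Bri}.

Choose $s,t\in S$ with $m_{st}\ge3$, and consider the root $\gamma=s(e_t)=e_t+c\,e_s$, where $c=2\cos(\pi/m_{st})>0$. Since $B$ is nondegenerate, the hyperplanes $e_s^\perp$, $e_t^\perp$ and $\gamma^\perp$ are distinct. Put
\[
f(v)=\frac{B(v,e_t)}{B(v,e_s)},\qquad\text{so that}\qquad f(v)+c=\frac{B(v,\gamma)}{B(v,e_s)}.
\]
Then $f$ maps $M$ to $\C\setminus\{0,-c\}$, and induces a homomorphism $f_*\colon\pi_1(M)\to F_2$.

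Take a point $v_0\in e_t^\perp$ lying on none of the other hyperplanes. The function $z\mapsto f(v_0+ze_t)$ has a simple zero at $z=0$. So for small $\varepsilon>0$ the circle $\{v_0+ze_t:|z|=\varepsilon\}$ lies in $M$, and its image has winding numbers $(1,0)$ about the points $(0,-c)$. The same construction with $\gamma$ and $f+c$ in place of $e_t$ and $f$ gives winding numbers $(0,1)$. Hence the image of $f_*$ maps onto $\Z^2$, and is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The group $A$ virtually maps onto $F_2$, by Proposition~\ref{prop:inf} if $W$ is infinite, and by Proposition~\ref{prop:fin} if $W=A/P[\Gamma]$ is finite. Apply Corollary~\ref{cor:crit}. Finally, a large-type Artin group of rank at least $2$ is non-abelian, since $st$ has order $m_{st}\ge3$ in $W$ for distinct $s,t\in S$.
\end{proof}

\section{Remarks on a conjecture}\label{sec5}

Fel'shtyn and Troitsky~\cite{FelTro} conjectured that a finitely generated residually finite group without property $R_\infty$ must be virtually solvable; see also the last section of~\cite{SorVas}. We do not settle this, but Corollary~\ref{cor:crit} shows that no counterexample virtually maps onto $F_2$. The latter condition passes to finite index subgroups. Thus all finite index subgroups of non-abelian Artin groups have property $R_\infty$, including their pure subgroups in the spherical case.

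The conjecture also follows for Coxeter groups. A finitely generated Coxeter group is either virtually abelian or virtually maps onto $F_2$~\cite{Gon,MarVin}, and in the second case Corollary~\ref{cor:crit} applies. Soroko~\cite[Corollary~4(2)]{Sor} has shown that the infinite virtually abelian ones have property $R_\infty$. Together, these results give property $R_\infty$ for every infinite finitely generated Coxeter group.

\end{document}
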